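\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dx}{\,dx}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of boundary regularity]{A short proof of boundary regularity for minimizing biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

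\begin{document}
\sloppy

\begin{abstract}
We give a short proof of Mazowiecka's theorem that a minimizing biharmonic map with smooth Dirichlet data is smooth near the boundary. The only result on biharmonic maps that we quote is interior $\eps$-regularity. A single variational inequality gives the boundary monotonicity formula and shows that weak tangent maps at the boundary are constant. An explicit cut-off construction then excludes concentration of energy, and Hardy's inequality reduces the rest to linear theory.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior of minimizing biharmonic maps near the boundary of their domain. The model is the second order theory. Schoen and Uhlenbeck \cite{SU} showed that the singularities of a minimizing harmonic map with smooth Dirichlet data stay away from the boundary, and Hardt and Lin \cite{HL} did the same for $p$-harmonic maps. In both cases one blows up at a boundary point, proves that the rescaled maps converge strongly, and shows that the limit is constant.

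The fourth order setting is as follows. Let $\Omega\subset\R^m$ be a bounded smooth domain and let $\n\subset\R^\ell$ be a smooth compact submanifold without boundary. We write $W^{2,2}(\Omega,\n)$ for the maps in $W^{2,2}(\Omega,\R^\ell)$ that take values in $\n$ almost everywhere. Such a map $u$ is \emph{minimizing biharmonic} if
\[
 \int_\Omega|\Delta u|^2\dx\le\int_\Omega|\Delta v|^2\dx
 \quad\text{whenever } v\in W^{2,2}(\Omega,\n),\ u-v\in W^{2,2}_0(\Omega,\R^\ell).
\]
Put $\Omega_\delta=\{x\in\overline\Omega:\dist(x,\partial\Omega)<\delta\}$ and let $\nu$ be the outer unit normal. The Dirichlet condition with datum $\vp\in C^\infty(\Omega_\delta,\n)$ is
\begin{equation}\label{eq:dirichlet}
 u=\vp\quad\text{and}\quad\partial_\nu u=\partial_\nu\vp\quad\text{on }\partial\Omega .
\end{equation}

Interior partial regularity for stationary biharmonic maps, a class that contains the minimizers, is due to Chang, L.~Wang and Yang \cite{CWY} for spheres and to C.~Wang \cite{Wang} for general targets; see also Struwe \cite{Struwe}. It rests on the monotonicity formula of \cite{CWY,Ang}. Hong and C.~Wang \cite{HW} (for spheres) and Scheven \cite{Scheven} (in general) showed that the interior singular set of a minimizer has codimension at least five.

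At the boundary, the dimension $m=4$ was settled by Lamm and C.~Wang \cite{LW}. For $m\ge5$, Gong, Lamm and C.~Wang \cite{GLW} proved partial regularity assuming a boundary monotonicity inequality, which Altuntas \cite{Alt} later established for a class of maps containing the minimizers. Mazowiecka \cite{Maz} proved full boundary regularity for minimizers. Altuntas and Scheven \cite{AS} obtained it for variationally biharmonic maps into targets without nonconstant Paneitz-biharmonic $4$-spheres or $4$-halfspheres. Both \cite{Maz} and \cite{AS} proceed by an analysis of defect measures followed by Federer's dimension reduction.

{\bf Statement of result.}
We give a new proof of the main theorem of \cite{Maz}.

\begin{theorem}[Mazowiecka]\label{thm:main}
Let $m\ge5$, $\delta>0$ and $\vp\in C^\infty(\Omega_\delta,\n)$. If $u\in W^{2,2}(\Omega,\n)$ is minimizing biharmonic and satisfies \eqref{eq:dirichlet}, then $u\in C^\infty(\Omega_\sigma,\n)$ for some $\sigma>0$.
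\end{theorem}

The main simplification comes from reversing the usual order of the steps: we show that tangent maps are constant \emph{before} proving strong convergence. A minimizer can be pushed into the domain, the gap being filled by $\vp$. The resulting first variation inequality survives weak convergence of the rescaled maps, so we never need to know that a tangent map is minimizing. Compactness is then required only for sequences with a constant limit, and for these a comparison map can be written down. In this way we dispense with the structure theory of defect measures, dimension reduction, reflection and flattening of the boundary. We do not quote the boundary results of \cite{Alt,GLW,Maz} or the compactness theorem of \cite{Scheven}.

Several ideas are borrowed. The variation in Lemma~\ref{le:variation} is the one used by Altuntas \cite{Alt} for vector fields tangent to the boundary; we also allow transversal fields. Our monotone quantity is a smoothed form of that of \cite{CWY,Ang}, and the energy bound is deduced from it by absorption, as in \cite{Scheven,Maz,AS}. Lemma~\ref{le:constant} is an infinitesimal form of Hardt and Lin's idea of moving the vertex of a tangent map into the domain \cite[Theorem 5.7]{HL}, which is also used in \cite{Maz}. Lemma~\ref{le:cutoff} is a second order substitute for Luckhaus's lemma \cite{Lu} in the case of a constant limit. Its proof uses averaging in the manner of Federer and Fleming \cite{FF}, and the maps in it are related to the opening and thickening constructions of \cite{BL,BPVS}.

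{\bf Outline of the article.}
Section~\ref{s:facts} lists the results that we quote. Section~\ref{s:mono} contains the variational inequality and the monotonicity formula, and Section~\ref{s:compact} the compactness theorem. In Section~\ref{s:tangent} we identify the tangent maps and prove Theorem~\ref{thm:main}. One integration by parts is carried out in the appendix.

{\bf Notation.}
We write $B_r=B_r(0)$ and $\Sp=\partial B_1$, and $\pi_\n$ is the nearest point projection onto $\n$, defined and smooth near $\n$. Repeated indices are summed. We put
\[
 E(v,A)=\int_A\big(|\nabla^2v|^2+|\nabla v|^4\big)\dx,\qquad v_{a,r}(x)=v(a+rx),\qquad \Omega_{a,r}=\frac{\Omega-a}{r}.
\]
We use the coordinates $x=e^t\omega$ with $(t,\omega)\in\R\times\Sp$. A dot denotes the derivative $\partial_t=x\cdot\nabla$, and $\iint$ denotes integration with respect to $dt\,d\omega$. Thus
\[
 dx=e^{mt}\,dt\,d\omega,\qquad \Delta v=e^{-2t}\big(\ddot v+(m-2)\dot v+\Delta_\Sp v\big).
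\]
Unless stated otherwise, constants $C$ may depend on $\Omega$, $\n$, $\vp$ and $u$, but not on the center $a$ or the scale $r$.

\section{Facts from regularity theory}\label{s:facts}

The following interior theorem, which holds for all stationary biharmonic maps, is our only nonlinear input. See \cite{Wang,Struwe} and \cite[Corollary 2.7]{Scheven}; it is recorded in this form in \cite[Lemma 2.1]{CY}.

\begin{theorem}\label{thm:eps}
There are $\eps_0,C>0$, depending only on $m$ and $\n$, such that every minimizing biharmonic map $v\in W^{2,2}(B_1,\n)$ with $\int_{B_1}(|\nabla^2v|^2+|\nabla v|^2)\dx\le\eps_0$ is smooth in $B_{1/2}$ and satisfies $\norm{\nabla v}_{C^2(B_{1/2})}\le C$.
\end{theorem}

We also use the $L^p$ theory of the linear Dirichlet problem \cite{ADN,Simader}; see also \cite[Chapter 2]{GGS}. As usual, $W^{-j,p}$ is the dual of $W^{j,p'}_0$.

\begin{theorem}\label{thm:linear}
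For $1<p<\infty$ and every integer $k\ge2$, the operator $\Delta^2$ is an isomorphism from $W^{k,p}(\Omega)\cap W^{2,p}_0(\Omega)$ onto $W^{k-4,p}(\Omega)$.
\end{theorem}

With $d=\dist(\cdot,\partial\Omega)$, Hardy's inequality \cite[Section 1.4.4]{Grisvard} reads
\begin{equation}\label{eq:hardy}
 \norm{d^{-2}f}_{L^p}+\norm{d^{-1}\nabla f}_{L^p}\le C_p\norm{f}_{W^{2,p}}
 \quad\text{for } f\in W^{2,p}_0(\Omega),\ 1<p<\infty .
\end{equation}
Finally, bounded $W^{2,2}$ maps belong to $W^{1,4}$ by the Gagliardo--Nirenberg inequality $\norm{\nabla v}_{L^4}^2\le C\norm{v}_{L^\infty}\norm{v}_{W^{2,2}}$. Together with the interior $L^2$ estimate for the Laplacian, this gives
\begin{equation}\label{eq:local}
 E(v,B_{s})\le C\int_{B_{s'}}\big(|\Delta v|^2+|v|^2\big)\dx\qquad(s<s')
\end{equation}
for $v\in W^{2,2}(B_{s'},\R^\ell)$ with $|v|\le M$, where $C=C(m,\ell,s,s',M)$.

\section{Monotonicity at the boundary}\label{s:mono}

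From now on $u$ and $\vp$ are as in Theorem~\ref{thm:main}. Extend $\vp$ smoothly across $\partial\Omega$, compose it with $\pi_\n$, and set $u=\vp$ outside $\Omega$. By \eqref{eq:dirichlet}, $u$ becomes an $\n$-valued $W^{2,2}$ map on a neighborhood of $\overline\Omega$.

Let $a\in\partial\Omega$ and $0<r\le r_0$, with $r_0$ small. In $B_3$ the derivatives of $\vp_{a,r}$ of orders one to three are bounded by $Cr$. Moreover, in $B_3$ the domain $\Omega_{a,r}$ is the region below the graph, over $\nu(a)^\perp$, of a function with $C^1$ norm at most $Cr$. In particular its outer normal $\nu_{a,r}$ satisfies
\begin{equation}\label{eq:normal}
 |\nu_{a,r}(x)-\nu(a)|+|x\cdot\nu_{a,r}(x)|\le Cr\quad\text{on }\partial\Omega_{a,r}\cap B_3 .
\end{equation}
By minimality, for $s\le2$ and $f\in W^{2,2}(B_3,\n)$,
\begin{equation}\label{eq:min}
 \int_{B_s}|\Delta u_{a,r}|^2\dx\le\int_{B_s}|\Delta f|^2\dx
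 \quad\text{if } f=u_{a,r}\text{ outside }\Omega_{a,r}\cap B_s .
\end{equation}
The first variation of the energy along a vector field $X$ is
\[
 Q(v,X)=\int\Big(4\,\partial_iX^j\,\Delta v\cdot\partial_{ij}v+2\,\Delta X^j\,\Delta v\cdot\partial_jv-|\Delta v|^2\Div X\Big)\dx .
\]

\begin{lemma}\label{le:variation}
If $X$ is a smooth vector field supported in $\overline B_2$ and $X\cdot\nu_{a,r}\ge0$ on $\partial\Omega_{a,r}$, then
\[
 Q(u_{a,r},X)\ge-Cr\norm{X}_{C^2}\big(1+E(u_{a,r},B_2)\big).
\]
\end{lemma}

\begin{proof}
Write $v=u_{a,r}$ and $\phi=\vp_{a,r}$, and let $X_\tau$ be the flow of $X$. For $\tau\ge0$ it maps the complement of $\Omega_{a,r}$ into itself. Hence, for small $\tau\ge0$, the map
\[
 \pi_\n\big(\phi+(v-\phi)\circ X_\tau\big)=f_\tau\circ X_\tau,
 \qquad f_\tau:=\pi_\n\big(v+\phi\circ X_{-\tau}-\phi\big),
\]
is admissible in \eqref{eq:min} with $s=2$. Since $v\in W^{2,2}\cap W^{1,4}$, the curve $\tau\mapsto f_\tau$ is differentiable in $W^{2,2}$. Its derivative at $0$ is $-D\pi_\n(v)\zeta$, where $\zeta=X\cdot\nabla\phi$. Expand $\Delta(f_\tau\circ X_\tau)$ by the chain rule, change variables by $X_\tau$, and differentiate. This gives
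\[
 0\le\frac{d}{d\tau}\Big|_{\tau=0}\int_{B_2}|\Delta(f_\tau\circ X_\tau)|^2\dx
 =Q(v,X)-2\int_{B_2}\Delta v\cdot\Delta\big(D\pi_\n(v)\zeta\big)\dx .
\]
It remains to note that $|\Delta(D\pi_\n(v)\zeta)|\le C\norm{\zeta}_{C^2}(1+|\nabla v|^2+|\nabla^2v|)$ and $\norm{\zeta}_{C^2}\le Cr\norm{X}_{C^2}$.
\end{proof}

Fix a smooth, radial, radially nonincreasing function $\psi$ with $\psi=1$ in $B_1$ and $\psi=0$ outside $B_2$. Then $g(t)=-e^{(m-4)t}\dot\psi$ is nonnegative and supported in $[0,\log2]$. Define
\begin{align*}
 \D(v)&=\iint g\,\big(|\ddot v|^2+|\nabla_\Sp\dot v|^2+(m-2)|\dot v|^2\big),\\
 R(v)&=\iint\big((\dot g+2g)|\dot v|^2+(\dot g-2g)|\nabla_\Sp v|^2\big),\\
 \Phi(v)&=\int\psi|\Delta v|^2\dx-R(v).
\end{align*}
The identity
\begin{equation}\label{eq:identity}
 r\frac{d}{dr}\Phi(u_{a,r})=4\D(u_{a,r})+Q(u_{a,r},\psi x)
\end{equation}
holds for every $W^{2,2}$ map. It is verified in Appendix~\ref{a:identity}.

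\begin{theorem}[Monotonicity formula]\label{thm:mono}
If $r_0$ is small enough, there is a constant $C_1$ such that $\Theta(a,r)=\Phi(u_{a,r})+C_1r$ is continuous on $\partial\Omega\times(0,r_0]$ and nondecreasing in $r$. Moreover,
\begin{gather}
 E(u_{a,r},B_2)\le C,\qquad |\Theta(a,r)|\le C\big(r+E(u_{a,r},B_2)^{1/2}\big),\label{eq:bound}\\
 \norm{\dot u_{a,r}}_{W^{1,2}(B_1)}^2\le C\big(\Theta(a,r)-\Theta(a,0^+)\big).\label{eq:radial}
\end{gather}
\end{theorem}

\begin{proof}
Put $\E(r)=1+E(u_{a,r},B_2)$. By \eqref{eq:normal}, Lemma~\ref{le:variation} applies to $X=\psi\,(x+\Lambda r\nu(a))$ for a large fixed $\Lambda$. Since $|Q(u_{a,r},\psi\nu(a))|\le C\E(r)$, we get $Q(u_{a,r},\psi x)\ge-Cr\E(r)$. Therefore
\begin{equation}\label{eq:ode}
 \frac{d}{dr}\Phi(u_{a,r})\ge\frac4r\D(u_{a,r})-C\E(r).
\end{equation}
Next, $|R(u_{a,r})|\le C\int_{B_2}|\nabla u_{a,r}|^2\dx\le C\E(r)^{1/2}$, so \eqref{eq:local} gives
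\begin{equation}\label{eq:coercive}
 \E(r/4)\le C\Big(1+\int_{B_1}|\Delta u_{a,r}|^2\dx\Big)\le C\big(\Phi(u_{a,r})+C\E(r)^{1/2}\big).
\end{equation}
Let $0<s<r_0$ and $M=\max_{[s,r_0]}\E$. By \eqref{eq:ode}, $\Phi(u_{a,r})\le C\E(r_0)+Cr_0M$ for $s\le r\le r_0$. Using \eqref{eq:coercive}, and the trivial bound $\E\le C\E(r_0)$ on $[r_0/4,r_0]$, we obtain
\[
 M\le C\E(r_0)+Cr_0M+CM^{1/2},
\]
with $C$ independent of $r_0$. Fix $r_0$ with $Cr_0\le\frac12$. Then $M$ is bounded independently of $s$ and $a$, which is the first inequality in \eqref{eq:bound}.

Now \eqref{eq:ode} gives $r\partial_r\Theta\ge4\D(u_{a,r})$ for a suitable $C_1$. The second inequality in \eqref{eq:bound} follows from the bound on $R$. The function $\Theta$ is continuous because translations and dilations are continuous in $W^{2,2}$. Finally, dilations are translations in $t$, so for $v=u_{a,r}$ Fubini's theorem yields
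\[
 \int_0^r\D(u_{a,s})\frac{ds}{s}
 \ge\Big(\int_\R g\,dt\Big)\int_{B_1}\Big(\frac{|\nabla\dot v|^2}{|x|^{m-2}}+(m-2)\frac{|\dot v|^2}{|x|^m}\Big)\dx .
\]
This implies \eqref{eq:radial}.
\end{proof}

\section{Compactness at the boundary}\label{s:compact}

In this section and the next we consider sequences $a_k\to a$ in $\partial\Omega$ and $r_k\to0$, and abbreviate
\[
 u_k=u_{a_k,r_k},\qquad\vp_k=\vp_{a_k,r_k},\qquad\Omega^k=\Omega_{a_k,r_k},\qquad n=\nu(a).
\]
Note that $\vp_k\to\vp(a)$ in $C^2(B_3)$.

\begin{theorem}\label{thm:compact}
If $u_k\rightharpoonup\vp(a)$ weakly in $W^{2,2}(B_2)$, then $E(u_k,B_1)\to0$.
\end{theorem}

We would like to multiply $u_k-\vp_k$ by a cut-off function. To stay near $\n$, we may cut only where $u_k-\vp_k$ is uniformly small, and this is the case on a generic three-dimensional skeleton. The next lemma allows us to cut only there.

Let $Z$ be the set of points of $\R^m$ with at least five integer coordinates. Let $K$ be the set of points with at most three coordinates outside $\frac12+\Z$; this is the $3$-skeleton of a grid of unit cubes. Periodic will mean $\Z^m$-periodic.

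\begin{lemma}\label{le:grid}
There are a periodic function $\rho:\R^m\setminus Z\to(0,1)$ with $\rho^{-4}\in L^1_{loc}(\R^m)$ and smooth maps $P,\widehat P:\R^m\setminus Z\to\R^m$ with the following properties.
\begin{enumerate}
\item[(i)] The maps $P-\mathrm{id}$ and $\widehat P-\mathrm{id}$ are periodic and bounded by $\sqrt m$, and $|\nabla^jP|+|\nabla^j\widehat P|\le C(m)\rho^{-j}$ for $j=1,2$.
\item[(ii)] For every $y\notin Z$, we have $P(y)\in K$ or $\widehat P(y)\in\frac12\Z^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ run over the five-element subsets of $\{1,\dots,m\}$ and set
\[
 \lambda_I(y)=\Big(\sum_{i\in I}\sin^2(\pi y_i)\Big)^{1/2},\qquad
 \rho=\frac1{20}\Big(\sum_I\lambda_I^{-2}\Big)^{-1/2}.
\]
Then $\rho\le\lambda_I/20<\frac18$ for every $I$. Since $|\xi|^{-4}$ is locally integrable in $\R^5$, we have $\rho^{-4}\in L^1_{loc}$. From $|\nabla^j\lambda_I^{-2}|\le C\lambda_I^{-2-j}\le C\rho^{-2-j}$ we get $|\nabla^j\rho|\le C\rho^{1-j}$ for $j=1,2$.

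Choose smooth odd functions $\alpha,\beta:\R\to[-\frac12,\frac12]$ with $\alpha=\frac12$ on $[1,\infty)$, $\beta=0$ on $[0,1]$ and $\beta=\frac12$ on $[2,\infty)$. Write $y_i=l_i+\xi_i$ with $l_i\in\Z$ and $|\xi_i|\le\frac12$, and define
\[
 P_i(y)=l_i+\alpha\big(\xi_i/\rho(y)\big),\qquad \widehat P_i(y)=l_i+\beta\big(\xi_i/\rho(y)\big).
\]
Both functions are locally constant where $|\xi_i|>2\rho$, in particular across the hyperplanes $|\xi_i|=\frac12$. So they are well defined and smooth off $Z$, and the chain rule gives (i).

No five of the $\xi_i$ satisfy $|\xi_i|<2\rho$, for otherwise $\lambda_I<2\pi\sqrt5\,\rho<20\rho$ for some $I$. If $P(y)\notin K$, then four of them satisfy $|\xi_i|<\rho$, and so all the others satisfy $|\xi_i|\ge2\rho$. Hence $\widehat P(y)\in\frac12\Z^m$.
\end{proof}

In the following lemma it is essential that $C_0$ does not depend on the width of the annulus. The cone $\Gamma=\{\xi\in\R^m:|\xi|\le3\,\xi\cdot n\}$ will serve to preserve the boundary condition.

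\begin{lemma}\label{le:cutoff}
Let $w_k:B_2\to\R^\ell$ be uniformly bounded Borel maps with $w_k\rightharpoonup0$ weakly in $W^{2,2}(B_2)$. Let $A=\overline B_{s_2}\setminus B_{s_1}$, where $0<s_1<s_2<2$. Then there are $\eps_k\to0$ and a.e.\ defined maps $\eta_k:B_2\to[0,1]$ and $\Psi_k:B_2\to B_2$ such that $\widetilde w_k=\eta_k\,(w_k\circ\Psi_k)$ belongs to $W^{2,2}(B_2)$ and
\begin{enumerate}
\item[(a)] $\widetilde w_k=0$ in $B_{s_1}$ and $\widetilde w_k=w_k$ outside $B_{s_2}$;
\item[(b)] $\Psi_k(x)-x\in\Gamma$ for a.e.\ $x$;
\item[(c)] $|\widetilde w_k|\le\eps_k$ a.e.\ on $\{\eta_k<1\}$;
\item[(d)] $\limsup_kE(\widetilde w_k,A)\le C_0\limsup_kE(w_k,A)$, where $C_0=C_0(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $m$, while $C'$ may also depend on $A$ and on the choices made in Step 1.

\textsc{Step 1: Construction.}
Let $s=(s_1+s_2)/2$. Choose a smooth function $0\le\chi\le1$, supported in the interior of $A$ and equal to $1$ near $\partial B_s$. For a small $h>0$, choose a smooth function $0\le\theta\le1$ that equals $0$ in $B_{s/h}$, equals $1$ outside $B_{1+s/h}$, and takes only the values $0$ and $1$ on the discrete set $\frac12\Z^m$. The periodic map
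\[
 F(y)=P(y)-y+2\sqrt m\,n
\]
satisfies $|F|\le3\sqrt m$ and $F\cdot n\ge\sqrt m$, so it takes values in $\Gamma$. For $z\in T=[0,1]^m$ define
\[
 \Psi^z(x)=x+h\chi(x)F(y),\qquad\eta^z(x)=\theta\big(\widehat P(y)\big),\qquad\text{where } y=\frac xh-z .
\]
Then $\eta^z=0$ for $|x|\le s-Ch$ and $\eta^z=1$ for $|x|\ge s+Ch$. Take $h$ so small that $\chi=1$ between these two spheres and $3\sqrt m\,h|\nabla\chi|\le\frac12$. For $|\xi|\le3\sqrt m$ the map $x\mapsto x+h\chi(x)\xi$ is then a diffeomorphism of $A$ with Jacobian at least $\frac12$. In particular $\Psi^z$ maps $A$ into $A$.

If $0<\eta^z(x)<1$, then $\chi(x)=1$ and, by Lemma~\ref{le:grid}(ii), $P(y)\in K$. Hence
\begin{equation}\label{eq:skeleton}
 0<\eta^z(x)<1\quad\Longrightarrow\quad\Psi^z(x)\in K^z:=h\big(K+z+2\sqrt m\,n\big).
\end{equation}
Such a point $\Psi^z(x)$ is within $Ch$ of $\partial B_s$. We fix $h$ so small that it lies in a $3$-face of $K^z$ contained in $A$.

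\textsc{Step 2: Averaging.}
Let $f\ge0$ and $G\ge0$ be Borel functions, with $G$ periodic. For fixed $x$, periodicity allows us to integrate over $y\in T$ in place of $z\in T$. Therefore
\begin{equation}\label{eq:average}
\begin{split}
 \int_T\int_AG\Big(\frac xh-z\Big)f(\Psi^z(x))\dx\,dz
 &=\int_TG(y)\int_Af\big(x+h\chi(x)F(y)\big)\dx\,dy\\
 &\le2\int_TG\,dy\int_Af\dx .
\end{split}
\end{equation}
By Lemma~\ref{le:grid}(i) we have, with $\rho=\rho(y)$,
\[
 |\nabla\Psi^z|\le C\rho^{-1},\qquad|\nabla\eta^z|\le C'\rho^{-1},\qquad|\nabla^2\Psi^z|+|\nabla^2\eta^z|\le C'\rho^{-2}.
\]
Let $w$ be smooth and put $w^z=\eta^z\,(w\circ\Psi^z)$. Off the set $h(Z+z)$ the chain rule gives
\[
 |\nabla^2w^z|^2+|\nabla w^z|^4\le\rho^{-4}\Big(C\big(|\nabla^2w|^2+|\nabla w|^4\big)+C'\big(|\nabla w|^2+|w|^2+|w|^4\big)\Big)\circ\Psi^z .
\]
Almost every line parallel to a coordinate axis misses $h(Z+z)$, so $w^z\in W^{2,2}_{loc}$. By \eqref{eq:average} with $G=\rho^{-4}$,
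\begin{equation}\label{eq:meanenergy}
 \int_TE(w^z,A)\,dz\le CE(w,A)+C'\int_A\big(|\nabla w|^2+|w|^2+|w|^4\big)\dx .
\end{equation}
Let $S^z(w)$ be the essential supremum of $|w^z|$ on $\{\eta^z<1\}$, and fix $3<q<4$. By \eqref{eq:skeleton}, the embedding $W^{1,q}\subset L^\infty$ on $3$-faces, and Fubini's theorem,
\begin{equation}\label{eq:meansup}
 \int_TS^z(w)^q\,dz\le C'\int_T\int_{K^z\cap A}\big(|w|^q+|\nabla w|^q\big)\,d\mathcal H^3\,dz\le C'\norm{w}_{W^{1,q}(A)}^q .
\end{equation}

Now let $w\in W^{2,2}(B_2)$ be a bounded Borel map. Its mollifications $w_{(j)}$ converge to $w$ a.e.\ and in $W^{2,2}_{loc}\cap W^{1,4}_{loc}$. By \eqref{eq:average} applied to the indicator function of a null set, $w_{(j)}^z\to w^z$ a.e., for a.e.\ $z$. By \eqref{eq:meanenergy} applied to differences, a subsequence converges in $W^{2,2}_{loc}\cap W^{1,4}_{loc}$ for a.e.\ $z$. Since $w^z=w$ outside $B_{s_2}$, we get $w^z\in W^{2,2}(B_2)$ for a.e.\ $z$. By Fatou's lemma, \eqref{eq:meanenergy} and the bound \eqref{eq:meansup} for $\int_TS^z(w)^q\,dz$ remain valid.

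\textsc{Step 3: Choice of the grid.}
The sequence $w_k$ is bounded in $W^{1,4}\cap L^\infty$ and tends to $0$ in $W^{1,2}$, hence also in $W^{1,q}$ and in $L^4$. So for $w=w_k$ the last terms of \eqref{eq:meanenergy} and \eqref{eq:meansup} tend to $0$. By Chebyshev's inequality there is $z_k\in T$ such that $w_k^{z_k}\in W^{2,2}(B_2)$ and both $E(w_k^{z_k},A)$ and $S^{z_k}(w_k)^q$ are at most three times their means over $T$. Take $\eta_k=\eta^{z_k}$, $\Psi_k=\Psi^{z_k}$ and $\eps_k=S^{z_k}(w_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Choose Borel representatives with $u_k\in\n$ everywhere and $u_k=\vp_k$ outside $\Omega^k$, and put $w_k=u_k-\vp_k$. It suffices to prove the claim along a subsequence. So we may assume that the measures $E(w_k,\cdot)$ converge weakly to a finite measure $\mu$ on $B_2$. Apply Lemma~\ref{le:cutoff} with any $\frac32<s_1<s_2<2$.

For large $k$, the boundary of $\Omega^k$ in $B_3$ is a graph of small slope and $\nu(a_k)$ is close to $n$. By (b), $\Psi_k$ then maps $B_2\setminus\Omega^k$ into itself, so $\widetilde w_k=0$ outside $\Omega^k$. Where $\eta_k=1$ we have
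\[
 \vp_k+\widetilde w_k=u_k\circ\Psi_k+(\vp_k-\vp_k\circ\Psi_k).
\]
Together with (c), this shows that $\dist(\vp_k+\widetilde w_k,\n)\le\eps_k+\osc_{B_2}\vp_k\to0$. Hence, for large $k$, the map $f_k=\pi_\n(\vp_k+\widetilde w_k)$, extended by $u_k$, is admissible in \eqref{eq:min} with $s=s_2$. By the chain rule and (a),
\[
 \int_{B_{3/2}}|\Delta u_k|^2\dx\le\int_{B_{s_2}}|\Delta f_k|^2\dx\le CE(\widetilde w_k,A)+CE(\vp_k,B_2).
\]
Since $A$ is compact, (d) gives $\limsup_k\int_{B_{3/2}}|\Delta u_k|^2\dx\le C\mu(A)$, with $C$ independent of $A$. There are infinitely many disjoint choices of $A$ and $\mu$ is finite, so this upper limit is $0$. Now apply \eqref{eq:local} to $u_k-\vp(a)$.
\end{proof}

\section{Tangent maps at the boundary}\label{s:tangent}

We first use Lemma~\ref{le:variation}, with a translation in place of a dilation, to identify the weak limits of the rescaled maps. We then deduce that the rescaled energy vanishes uniformly along the boundary, and prove the main theorem.

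\begin{lemma}\label{le:constant}
If $\dot u_k\to0$ in $W^{1,2}(B_2)$, then $u_k\rightharpoonup\vp(a)$ weakly in $W^{2,2}(B_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:bound} we may assume that $u_k\to v$ weakly in $W^{2,2}(B_2)$ and strongly in $W^{1,2}(B_2)$. Then $\dot v=0$, so $v=v(\omega)$ with $v\in W^{2,2}(\Sp)$. Also $v=\vp(a)$ where $x\cdot n>0$. For large $k$, Lemma~\ref{le:variation} applies to $X=\psi n$ and gives $\liminf_kQ(u_k,\psi n)\ge0$.

For any $f\in W^{2,2}(B_2)$, the identities $\nabla\psi=\dot\psi\,x/|x|^2$ and $(x\cdot\nabla)\partial_nf=\partial_n\dot f-\partial_nf$ give
\[
 Q(f,\psi n)=\int\Delta f\cdot\Big(\frac{4\dot\psi}{|x|^2}\big(\partial_n\dot f-\partial_nf\big)+2\Delta\psi\,\partial_nf\Big)\dx-\int\partial_n\psi\,|\Delta f|^2\dx .
\]
Take $f=u_k$. The first integral passes to the limit, because the expression in the large parentheses converges strongly in $L^2$. In the second integral, $\partial_n\psi\ge0$ where $x\cdot n\le0$. Thus the negative part of $\partial_n\psi$ tends to $0$ uniformly on $\Omega^k$, while $\Delta u_k=\Delta\vp_k\to0$ uniformly outside $\Omega^k$. So the negative part contributes nothing in the limit, and weak lower semicontinuity applies to the positive part. We conclude that
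\begin{equation}\label{eq:limit}
 Q(v,\psi n)\ge0 .
\end{equation}

Let $\omega_n=\omega\cdot n$ and $Y=\nabla_\Sp\omega_n$. Since $\Delta v=e^{-2t}\Delta_\Sp v$ and $\partial_nv=e^{-t}\partial_Yv$,
\begin{align*}
 Q(v,\psi n)&=\iint e^{(m-5)t}\Big(\big(2\ddot\psi+2(m-4)\dot\psi\big)\Delta_\Sp v\cdot\partial_Yv-\dot\psi\,\omega_n|\Delta_\Sp v|^2\Big)\\
 &=c\int_\Sp\big(\omega_n|\Delta_\Sp v|^2-2\Delta_\Sp v\cdot\partial_Yv\big)\,d\omega .
\end{align*}
Here $c=-\int e^{(m-5)t}\dot\psi\,dt>0$, and we used $\int e^{(m-5)t}\ddot\psi\,dt=(m-5)c$. As $\nabla_\Sp Y=-\omega_n\mathrm{Id}$ and $\Div_\Sp Y=-(m-1)\omega_n$, integration by parts gives
\[
 -2\int_\Sp\Delta_\Sp v\cdot\partial_Yv\,d\omega
 =\int_\Sp\big(\partial_Y|\nabla_\Sp v|^2-2\omega_n|\nabla_\Sp v|^2\big)\,d\omega
 =(m-3)\int_\Sp\omega_n|\nabla_\Sp v|^2\,d\omega .
\]
Thus \eqref{eq:limit} becomes
\[
 \int_\Sp\omega_n\big(|\Delta_\Sp v|^2+(m-3)|\nabla_\Sp v|^2\big)\,d\omega\ge0 .
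\]
The integrand vanishes where $\omega_n>0$ and is nonpositive elsewhere. Hence $\nabla_\Sp v=0$ a.e.\ and $v\equiv\vp(a)$.
\end{proof}

\begin{corollary}\label{co:decay}
We have $\sup_{a\in\partial\Omega}E(u_{a,r},B_1)\to0$ as $r\to0$.
\end{corollary}

\begin{proof}
By \eqref{eq:radial} at the scale $2r_k$, Lemma~\ref{le:constant} and Theorem~\ref{thm:compact},
\begin{equation}\label{eq:implication}
 \Theta(a_k,2r_k)-\Theta(a_k,0^+)\to0\quad\Longrightarrow\quad E(u_k,B_1)\to0 .
\end{equation}
The hypothesis holds when $a_k=a$ for all $k$. Then \eqref{eq:bound} gives $\Theta(a,r_k/2)\to0$, so $\Theta(a,0^+)=0$ for every $a\in\partial\Omega$. By Dini's theorem, $\Theta(\cdot,r)\to0$ uniformly on $\partial\Omega$. Hence the hypothesis of \eqref{eq:implication} holds for all sequences $a_k\to a$ and $r_k\to0$. Since $\partial\Omega$ is compact, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
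Recall that $d=\dist(\cdot,\partial\Omega)$, and put $V_\sigma=\{x\in\Omega:d(x)<\sigma\}$.

\textsc{Step 1: Pointwise bounds.}
Let $x\in\Omega$ and let $a$ be a nearest boundary point. Then $B_{d(x)}(x)\subset\Omega\cap B_{2d(x)}(a)$. So $u_{x,d(x)}$ is minimizing in $B_1$, and Corollary~\ref{co:decay} gives $E(u_{x,d(x)},B_1)\to0$ as $d(x)\to0$. By Theorem~\ref{thm:eps} these maps are smooth and bounded in $C^3(B_{1/2})$ for small $d(x)$. By the Arzel\`a--Ascoli theorem, their first and second derivatives at the origin tend to $0$. Thus $u$ is smooth in $V_{3\sigma_0}$ for some small $\sigma_0>0$, and
\begin{equation}\label{eq:pointwise}
 d\,|\nabla u|+d^2|\nabla^2u|\to0\quad\text{uniformly as }d\to0 .
\end{equation}
Let $w$ be $u-\vp$ multiplied by a smooth cut-off function that equals $1$ in $V_{\sigma_0}$ and $0$ in $\Omega\setminus V_{2\sigma_0}$. Then $w\in W^{2,2}_0(\Omega)\cap C^\infty(\Omega)$. We have to show that $w\in C^\infty(\overline\Omega)$.

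\textsc{Step 2: $w\in W^{2,p}(\Omega)$ for all $p<\infty$.}
Let $\Pi=D\pi_\n(u)$, the orthogonal projection onto $T_u\n$, and write
\[
 \A(\nabla f_1,\nabla f_2)=D^2\pi_\n(u)(\partial_if_1,\partial_if_2),\qquad L\zeta=2\,\partial_i\Pi\,\partial_i\zeta+(\Delta\Pi)\zeta .
\]
The variations $\pi_\n(u+\tau\zeta)$ give $\int\Delta u\cdot\Delta(\Pi\zeta)\dx=0$. Differentiating $u=\pi_\n(u)$ gives $\Delta u=\Pi\Delta u+\A(\nabla u,\nabla u)$. Together these yield the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
 \int\Delta u\cdot\Delta\zeta\dx=\int\big(\A(\nabla u,\nabla u)\cdot\Delta\zeta-\Delta u\cdot L\zeta\big)\dx,\qquad\zeta\in C^\infty_c(\Omega,\R^\ell).
\end{equation}
For $\sigma<\sigma_0$ define a linear operator $\mathcal B_\sigma$ by
\[
 \langle\mathcal B_\sigma f,\zeta\rangle=\int_{V_\sigma}\big(\A(\nabla u+\nabla\vp,\nabla f)\cdot\Delta\zeta-\Delta f\cdot L\zeta\big)\dx .
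\]
By \eqref{eq:pointwise}, in $V_\sigma$ we have
\[
 |\A(\nabla u+\nabla\vp,\nabla f)|\le\eps(\sigma)\frac{|\nabla f|}{d},\qquad
 |L\zeta|\le\eps(\sigma)\Big(\frac{|\nabla\zeta|}{d}+\frac{|\zeta|}{d^2}\Big),
\]
where $\eps(\sigma)\to0$ as $\sigma\to0$. By \eqref{eq:hardy}, the operator $\mathcal B_\sigma:W^{2,q}_0(\Omega)\to W^{-2,q}(\Omega)$ has norm at most $C_q\eps(\sigma)$ for $1<q<\infty$. Given $p>2$, Theorem~\ref{thm:linear} therefore allows us to fix $\sigma$ such that
\[
 \Delta^2-\mathcal B_\sigma:W^{2,q}_0(\Omega)\to W^{-2,q}(\Omega)
\]
is an isomorphism both for $q=2$ and for $q=p$.

Put $G=(\Delta^2-\mathcal B_\sigma)w$. For $\zeta$ supported in $V_\sigma$, equation \eqref{eq:EL} and the symmetry of $\A$ give
\[
 \langle G,\zeta\rangle=\int\Big(\big(\A(\nabla\vp,\nabla\vp)-\Delta\vp\big)\cdot\Delta\zeta-\Delta\vp\cdot L\zeta\Big)\dx ,
\]
so $|\langle G,\zeta\rangle|\le C_p\norm{\zeta}_{W^{2,p'}}$ by \eqref{eq:hardy}. A bound of the same form holds for $\zeta$ supported in $\{d>\sigma/2\}$, where the derivatives of $w$ and the coefficients of $\mathcal B_\sigma$ are bounded. By a partition of unity, $G\in W^{-2,p}(\Omega)$. Hence $G=(\Delta^2-\mathcal B_\sigma)f$ for some $f\in W^{2,p}_0(\Omega)$, and injectivity for $q=2$ gives $w=f$.

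\textsc{Step 3: Higher regularity.}
Suppose that $k\ge2$ and $w\in W^{k,p}(\Omega)$ for all $p<\infty$. Equation \eqref{eq:EL} reads
\[
 \Delta^2u=\Delta\big(\A(\nabla u,\nabla u)\big)+2\,\partial_i(\partial_i\Pi\,\Delta u)-(\Delta\Pi)\Delta u .
\]
In $V_{\sigma_0}$ we have $\A(\nabla u,\nabla u)\in W^{k-1,p}$, while $\partial_i\Pi\,\Delta u$ and $(\Delta\Pi)\Delta u$ belong to $W^{k-2,p}$, for all $p<\infty$. Since $w$ is smooth in the interior, it follows that $\Delta^2w\in W^{k-3,p}(\Omega)$. Theorem~\ref{thm:linear} gives $w\in W^{k+1,p}(\Omega)$ for all $p<\infty$. By induction $w\in C^\infty(\overline\Omega)$, and so $u\in C^\infty(\Omega_{\sigma_0},\n)$.
\end{proof}

\appendix
\section{}\label{a:identity}

\begin{proof}[Proof of \eqref{eq:identity}]
The quadratic forms $\Phi$, $\D$ and $Q(\cdot,\psi x)$ are continuous on $W^{2,2}(B_2)$. The identity, integrated in $r$, is therefore stable under approximation, and it suffices to prove it for a smooth map $v$ at $a=0$, $r=1$. For smooth $v$, one integration by parts gives $Q(v,X)=2\int\Delta v\cdot\Delta(X\cdot\nabla v)\dx$. Hence
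\begin{align*}
 Q(v,\psi x)&=2\int\psi\,\Delta v\cdot\Delta\dot v\dx+2\int\Delta v\cdot\big(2\nabla\psi\cdot\nabla\dot v+\Delta\psi\,\dot v\big)\dx\\
 &=\frac{d}{dr}\Big|_{r=1}\int\psi|\Delta v_{0,r}|^2\dx-2\iint\big(\ddot v+(m-2)\dot v+\Delta_\Sp v\big)\cdot J,
\end{align*}
where
\[
 J=2g\ddot v+(\dot g+2g)\dot v=2\partial_t(g\dot v)-(\dot g-2g)\dot v .
\]
Here we used $e^{(m-4)t}\dot\psi=-g$ and $e^{(m-4)t}(\ddot\psi+(m-2)\dot\psi)=-(\dot g+2g)$. We integrate by parts, using the first expression for $J$ in the first line and the second in the second:
\begin{align*}
 2\iint\big(\ddot v+(m-2)\dot v\big)\cdot J&=4\iint g\,\big(|\ddot v|^2+(m-2)|\dot v|^2\big)-\iint(\ddot g+2\dot g)|\dot v|^2,\\
 2\iint\Delta_\Sp v\cdot J&=4\iint g\,|\nabla_\Sp\dot v|^2-\iint(\ddot g-2\dot g)|\nabla_\Sp v|^2 .
\end{align*}
Since $v_{0,r}(t,\omega)=v(t+\log r,\omega)$, the right-hand sides add up to $4\D(v)+\frac{d}{dr}\big|_{r=1}R(v_{0,r})$. Thus $Q(v,\psi x)=\frac{d}{dr}\big|_{r=1}\Phi(v_{0,r})-4\D(v)$.
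\end{proof}

\end{document}
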